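\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Schubert varieties and contractible triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Schubert or Richardson variety of simply laced finite type has terminal singularities with respect to a suitable boundary, and that none of its relative minimal models has an exceptional divisor. We also show that every exceptional divisor of a Bott--Samelson resolution comes from a long braid move. This rests on a deletion theorem for arbitrary elements of a simply laced Weyl group, which extends results of Fan and of Green and Losonczy. As a by-product, we characterise the freely braided elements by pattern avoidance in types $D$ and $E$.
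\end{abstract}

\maketitle

\section*{Introduction}

The ``contractible inversion triples'' of an element $w$ of a simply laced Coxeter group were introduced by Green and Losonczy \cite{GL1}. They record the long braid moves that can be applied to reduced expressions for $w$. If there are none, then $w$ is fully commutative, and if they are pairwise disjoint, then $w$ is called freely braided.

In this paper, we use inversion triples to study the singularities of an arbitrary Schubert variety $X_w$ of simply laced finite type. The question is where these lie in the hierarchy of the minimal model program. Anderson--Stapledon \cite{AS} have shown that $X_w$ is Kawamata log terminal with respect to a suitable boundary, and Kumar--Schwede \cite{KS} have done the same for Richardson varieties. More is known for minuscule Schubert varieties: Perrin \cite{P} has described their relative minimal models and proved that these have no exceptional divisors, and Schmidt \cite{S} has studied their birational geometry further. Theorem 4.2 shows that, in the simply laced case, ``Kawamata log terminal'' can always be improved to ``terminal''. In fact, discrepancies over any small $\Q$-Gorenstein model are at least $1$, which is the bound that holds for smooth varieties. It follows that Perrin's smallness theorem is true for all Schubert and Richardson varieties in these types (Corollary 4.3).

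Our starting point is the paper \cite{GL3}, which determines the smooth Schubert varieties indexed by freely braided elements. Its main tool is a deletion property: in a suitable reduced expression for such an element, every letter except the middle letter of a braid $iji$ can be removed without destroying reducedness. This extended a theorem of Fan \cite{F} on fully commutative elements, which Hagiwara--Ishikawa--Tagawa \cite{HIT} generalized in another direction. For an arbitrary element of a simply laced Weyl group, the letters that cannot be deleted are known to correspond to the highest roots of inversion triples (see Enomoto \cite{E}). However, a triple need not be contractible, so this does not connect such letters with braid moves. Theorem 3.2 supplies the connection: a letter fails to be deletable precisely when braid moves can bring it to the middle of a braid. Among simply laced Coxeter groups of finite rank, this property characterises the finite ones (Proposition 3.3). Geometrically, it says that each exceptional divisor of a Bott--Samelson resolution arises by blowing up a smooth centre of codimension two in some other resolution (Theorem 4.5).

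The deletion theorem depends on a convexity criterion for contractibility, which also yields a pattern avoidance description of the freely braided elements (Corollary 2.5). Two natural problems are not settled here. We do not reduce the criterion for a single triple to a finite list of obstructions, and we do not determine all $w$ for which $X_w$ has a smooth minimal model.

\section{Preliminaries}

Let $W$ be a simply laced Coxeter group with finite generating set $\{s_i : i\in I\}$. Let $V$ be its reflection representation, with simple roots $\alpha_i$, root system $\Phi$ and positive roots $\Phi^+$. We write $(\ ,\ )$ for twice the Coxeter form, so that $(\beta,\beta)=2$ for every root $\beta$, and $t_\beta$ for the reflection in $\beta$. General facts about Coxeter groups may be found in \cite{BB}.

For $w\in W$, put
\[
\Phi(w)=\{\beta\in\Phi^+ : w\beta\notin\Phi^+\},\qquad \Psi(w)=\Phi^+\setminus\Phi(w).
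\]
The elements of $\Phi(w)$ are the \emph{inversions} of $w$. A root that is a sum of elements of $\Phi(w)$ lies in $\Phi(w)$, and the same is true of $\Psi(w)$.

Let $\bi=i_1\cdots i_n$ be a reduced expression for $w$. We say that the root $s_{i_n}\cdots s_{i_{m+1}}\alpha_{i_m}$ is \emph{attached} to the $m$th letter. This gives a bijection between the letters of $\bi$ and $\Phi(w)$. Listing the attached roots from right to left produces a \emph{root sequence} for $w$. If $\Phi(y)\subseteq\Phi(w)$, then any root sequence for $y$ extends to one for $w$ \cite[Proposition 3.1.3]{BB}. Removing the letter attached to $\beta$ leaves a word for $wt_\beta$. We call the inversion $\beta$ \emph{deletable} if this word is reduced, that is, if $\ell(wt_\beta)=\ell(w)-1$.

By the theorem of Matsumoto and Tits, the reduced expressions for $w$ are connected by commutations $ij\to ji$ and long braid moves $iji\to jij$. A commutation interchanges the roots attached to its two letters. A long braid move interchanges the roots attached to its outer letters, and fixes the root attached to its middle letter, which is their sum \cite[Proposition 3.1.1]{GL1}.

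An \emph{inversion triple} of $w$ is a subset $T=\{\alpha,\beta,\gamma\}$ of $\Phi(w)$ with $\beta=\alpha+\gamma$; we call $\beta$ its \emph{highest root}. The triple is \emph{contractible} if it occupies three consecutive places in some root sequence for $w$. In that case the three letters form a factor $iji$, because the inversions of an element span the same space as the simple roots in its support. The number of contractible triples is denoted by $N(w)$, and $w$ is \emph{freely braided} if no two of them meet.

When $W$ is finite, the form is positive definite, and any two nonproportional roots have inner product $0$ or $\pm1$. In this case we let $\rho\in V$ be the vector with $(\rho,\alpha_i)=1$ for all $i$. Then $\rho$ is positive on $\Phi^+$, while $w^{-1}\rho$ is negative on $\Phi(w)$ and positive on $\Psi(w)$.

\begin{remark}
Suppose that $W$ is of type $D_4$, with branch node $2$, and let $w$ be represented by $213424312$. Put $\gamma=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. Then $\{\alpha_2,\alpha_2+\gamma,\gamma\}$ is an inversion triple of $w$ that is not contractible \cite[Example 2.2.3]{GL1}. In terms of Proposition 2.1 below, the reason is that $\gamma-\alpha_2$ is the sum of the three elements $\alpha_1,\alpha_3,\alpha_4$ of $\Psi(w)$.
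\end{remark}

\section{Contractibility of inversion triples}

In this section, $W$ is finite. For $w\in W$, consider the open convex cone
\[
C(w)=\{x\in V : (x,\eta)>0 \text{ for all } \eta\in\Psi(w)\}.
\]
It contains both $\rho$ and $w^{-1}\rho$.

\begin{proposition}
Let $T$ be an inversion triple of $w$, spanning the plane $\Pi$. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is contractible;
\item[(ii)] some $x\in C(w)$ is orthogonal to $\Pi$;
\item[(iii)] no nontrivial nonnegative linear combination of elements of $\Psi(w)$ lies in $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equivalence of (ii) and (iii) is Gordan's theorem of the alternative, applied to the projection of $\Psi(w)$ to $\Pi^\perp$.

Assume (i). There is a factorization $w=u\,s_is_js_i\,y$, with lengths adding, such that $yT=\{\alpha_i,\alpha_i+\alpha_j,\alpha_j\}$. Choose $x_0$ orthogonal to $\alpha_i$ and $\alpha_j$ and positive on the other simple roots. If $\eta\in\Psi(w)$, then $y\eta$ is a positive root outside $yT$, so $(x_0,y\eta)>0$. Thus $x=y^{-1}x_0$ satisfies (ii).

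Assume (ii). Moving $x$ slightly within $\Pi^\perp$, we may suppose that the only roots orthogonal to $x$ are those in $\Phi\cap\Pi=T\cup-T$. For small $t>0$, the vectors $x+t\rho$ and $x-t\rho$ are orthogonal to no root. Hence there exist $y,y'\in W$ with
\[
\Phi(y)=\{\delta\in\Phi^+ : (x,\delta)<0\},\qquad \Phi(y')=\Phi(y)\cup T.
\]
Since $x\in C(w)$, both sets lie in $\Phi(w)$. Extend a root sequence for $y$ first to one for $y'$ and then to one for $w$. The elements of $T$ are consecutive in the result.
\end{proof}

\begin{definition}
Let $T=\{\alpha,\beta,\gamma\}$ be an inversion triple of $w$ with highest root $\beta$, and let $x\in C(w)$ be orthogonal to $\beta$. The \emph{width} of $T$ relative to $x$ is the number $|(x,\alpha)|=|(x,\gamma)|$.
\end{definition}

By Proposition 2.1, a triple of width zero is contractible. The next lemma shows that a noncontractible triple can always be replaced by a narrower triple.

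\begin{lemma}
Let $T$ be a noncontractible inversion triple of $w$ with highest root $\beta$. Let $x\in C(w)$ be orthogonal to $\beta$, and let $\varepsilon>0$ be the width of $T$. Then among the inversion triples of $w$ with highest root $\beta$, either there is one whose width lies strictly between $0$ and $\varepsilon$, or there are at least two of width zero.
\end{lemma}

\begin{proof}
Write $T=\{\alpha,\beta,\gamma\}$, with $(x,\gamma)=\varepsilon$ and $(x,\alpha)=-\varepsilon$. By Proposition 2.1, the plane $\Pi$ spanned by $T$ contains a nonzero vector
\[
v=\sum_k c_k\eta_k,
\]
where the $\eta_k$ are distinct elements of $\Psi(w)$ and all $c_k>0$. Among all such expressions for $v$, choose one with $\sum_k c_k$ minimal. Then
\begin{equation}\tag{1}
(\eta_k,\eta_l)\ge0\quad\text{for all }k,l.
\end{equation}
Indeed, otherwise $\eta_k+\eta_l$ would belong to $\Psi(w)$, and we could use it to decrease the sum.

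Write $v=a\gamma-b\alpha$. Then $(a+b)\varepsilon=(x,v)>0$. If $a\le0$, then $b>0$ and $(\rho,v)<0$. If $b\le0$, then $a>0$ and $(w^{-1}\rho,v)<0$. Both conclusions are absurd, so $a,b>0$.

By (1), we have $(v,\eta_k)>0$ for each $k$. Since $\eta_k$ has inner product $0$ or $\pm1$ with each of $\alpha$, $\beta$, $\gamma$, there are only three possibilities for $\eta_k$:
\[
\begin{array}{c|c|c|c}
\text{type} & (\eta_k,\alpha) & (\eta_k,\gamma) & \text{projection to }\Pi\\ \hline
P & 0 & 1 & (\alpha+2\gamma)/3\\
M & -1 & 1 & (\gamma-\alpha)/3\\
Q & -1 & 0 & -(2\alpha+\gamma)/3
\end{array}
\]
Let $p$, $m$, $q$ be the sums of the $c_k$ over the roots of these three types. Pairing $v$ with $\gamma$ and with $\alpha$ gives $2a+b=p+m$ and $a+2b=m+q$. Therefore
\begin{equation}\tag{2}
3a=m+2p-q,\qquad 3b=m+2q-p.
\end{equation}

We claim that $p+q\le m$. If $p=0$ or $q=0$, this follows from (2), since $a,b>0$. Suppose that $pq>0$. Let $u_P$, $u_M$, $u_Q$ be the projections to $\Pi^\perp$ of the three corresponding partial sums of $v$, so that $u_P+u_M+u_Q=0$. From (1) and the last column of the table, we obtain
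\[
(u_P,u_Q)\ge\frac{pq}{3},\qquad (u_P,u_M)\ge-\frac{pm}{3},\qquad (u_Q,u_M)\ge-\frac{qm}{3}.
\]
Hence $(u_P,u_P)\le p(m-q)/3$ and $(u_Q,u_Q)\le q(m-p)/3$. It follows that
\[
0\le(qu_P-pu_Q,\ qu_P-pu_Q)\le\frac{pq(p+q)(m-p-q)}{3},
\]
which proves the claim.

By (2) and the claim, $a+b\le m$. Since $x$ is positive on every $\eta_k$, we have
\begin{equation}\tag{3}
\sum_{\eta_k\text{ of type }M}c_k(x,\eta_k)\ \le\ (x,v)\ =\ (a+b)\varepsilon\ \le\ m\varepsilon.
\end{equation}

Next, let $\eta$ be one of the $\eta_k$ of type $M$, and suppose that $(x,\eta)\le\varepsilon$. We show that $\{\alpha+\eta,\beta,\gamma-\eta\}$ is an inversion triple of $w$. Both $\alpha+\eta$ and $\gamma-\eta$ are roots. The first is positive and satisfies $(x,\alpha+\eta)\le0$, so it lies in $\Phi(w)$. If $\eta-\gamma$ were positive, then it would lie in $\Phi(w)$ for the same reason, and so would $\eta=(\eta-\gamma)+\gamma$. Thus $\gamma-\eta$ is positive. It is not in $\Psi(w)$, because $\gamma=(\gamma-\eta)+\eta$ is not. We therefore have an inversion triple, and its width is $\varepsilon-(x,\eta)$.

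If some $\eta_k$ of type $M$ has $(x,\eta_k)<\varepsilon$, we obtain the first alternative of the lemma. Otherwise, equality holds throughout (3). Then every $\eta_k$ is of type $M$ and satisfies $(x,\eta_k)=\varepsilon$. The projections of the $\eta_k$ to $\Pi^\perp$ have squared length $4/3$, and by (1) their mutual inner products are at least $-2/3$. No two of them are opposite, yet a positive combination of them vanishes, so there are at least three $\eta_k$. Each root $\alpha+\eta_k$ belongs to a triple of width zero with highest root $\beta$, and one such triple can contain at most two of these roots. This gives the second alternative.
\end{proof}

\begin{theorem}
Let $w\in W$ and let $\beta\in\Phi(w)$.
\begin{enumerate}
\item[(i)] If $\beta$ is the highest root of some inversion triple of $w$, then it is the highest root of a contractible one.
\item[(ii)] If $\beta$ is the highest root of two inversion triples of $w$, then it is the highest root of two contractible ones.
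\end{enumerate}
\end{theorem}

\begin{note}
For freely braided $w$, part (i) is \cite[Proposition 2.2]{GL3}.
\end{note}

\begin{proof}
The segment from $\rho$ to $w^{-1}\rho$ lies in $C(w)$ and contains a point $x$ orthogonal to $\beta$. By Lemma 2.3, any triple of least width among those with highest root $\beta$ is contractible. This proves (i).

For (ii), let $T_1$ be a contractible triple with highest root $\beta$. This time, use Proposition 2.1 to choose $x\in C(w)$ orthogonal to $T_1$, so that $T_1$ has width zero. Let $T$ have least width among the remaining triples with highest root $\beta$. If $T$ were not contractible, then either alternative of Lemma 2.3 would provide a narrower triple different from $T_1$.
\end{proof}

Following Billey--Postnikov \cite{BP}, we say that $w$ \emph{contains} a permutation $z\in S_4$ if there is a subspace $U$ of $V$ such that $\Phi\cap U$ is of type $A_3$ and $\Phi(w)\cap U$ is the inversion set of $z$, relative to the positive system $\Phi^+\cap U$. In type $A$, the following result was observed in \cite[\S5.1]{GL1}.

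\begin{corollary}
The following are equivalent for $w\in W$:
\begin{enumerate}
\item[(i)] $w$ is freely braided;
\item[(ii)] all the inversion triples of $w$ are pairwise disjoint;
\item[(iii)] $w$ contains none of $3421$, $4231$, $4312$, $4321$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). By Theorem 2.4(ii), distinct triples have distinct highest roots. Every triple is then contractible by Theorem 2.4(i), and (ii) follows. It is clear that (ii) implies (i).

Two distinct triples with a common root span a three-dimensional subspace, whose roots form a system of type $A_3$. The four permutations listed are exactly those in $S_4$ with more than one inversion triple, and any two triples in type $A_3$ meet. Hence (ii) and (iii) are equivalent.
\end{proof}

\section{A deletion property of arbitrary elements}

The following lemma is standard; compare \cite[Theorem 1]{F} and \cite[\S2]{E}. It does not require $W$ to be finite.

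\begin{lemma}
Let $\beta\in\Phi(w)$. Then $\beta$ fails to be deletable if and only if there is an inversion $\delta\ne\beta$ such that $-t_\beta\delta$ is also an inversion. If $W$ is finite, this happens if and only if $\beta$ is the highest root of an inversion triple of $w$.
\end{lemma}

\begin{proof}
The reflection $t_\beta$ permutes $\Psi(t_\beta)$, so $\Phi(w)$ and $\Phi(wt_\beta)$ have equally many elements in that set. On $\Phi(t_\beta)$, the map $\delta\mapsto\delta^*=-t_\beta\delta$ is an involution whose only fixed point is $\beta$. For $\delta\in\Phi(t_\beta)$, we have $\delta\in\Phi(wt_\beta)$ if and only if $\delta^*\notin\Phi(w)$. Also, $\delta+\delta^*=(\delta,\beta)\beta$ is a positive multiple of $\beta$, so at least one of $\delta$, $\delta^*$ lies in $\Phi(w)$. Consequently
\[
\ell(wt_\beta)=\ell(w)-1-2k,
\]
where $k$ is the number of two-element sets $\{\delta,\delta^*\}$ contained in $\Phi(w)$. If $W$ is finite, then $(\delta,\beta)=1$ for such a set, so these sets are just the pairs of inversions with sum $\beta$.
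\end{proof}

\begin{theorem}
Assume that $W$ is finite. Let $\bi$ be a reduced expression for an arbitrary element $w\in W$, and let $\beta$ be the root attached to one of its letters. Deleting this letter leaves a nonreduced word if and only if $\bi$ can be transformed by braid moves into an expression in which $\beta$ is attached to the middle letter of a factor $iji$.
\end{theorem}

\begin{proof}
By Lemma 3.1 and Theorem 2.4(i), the inversion $\beta$ fails to be deletable exactly when it is the highest root of a contractible triple. This means that it is attached to the middle letter of a factor $iji$ in some reduced expression for $w$, and every reduced expression can be reached from $\bi$ by braid moves.
\end{proof}

The finiteness hypothesis cannot be weakened.

\begin{proposition}
If $W$ is infinite, then some $w\in W$ has an inversion that is neither deletable nor the highest root of an inversion triple. In particular, the conclusion of Theorem 3.2 fails for $W$.
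\end{proposition}

\begin{proof}
The Coxeter graph contains an extended Dynkin diagram as an induced subgraph, so we may assume that $W$ is an irreducible affine Weyl group. Its roots are the vectors $\delta+k\kappa$, where $\delta$ runs through a finite root system $\Phi_0$, $k\in\mathbb Z$, and $\kappa$ is the null root. The sum of the positive roots of $\Phi_0$ lies in the root lattice. Hence there is a translation $w\in W$ with
\[
\Phi(w)=\{\delta+k\kappa : \delta\in\Phi_0^+,\ 0\le k<4\operatorname{ht}(\delta)\},
\]
where $\operatorname{ht}$ denotes height. Let $\alpha$ be a simple root of $\Phi_0$, and put $\beta=\alpha+\kappa$. Since $\alpha$ is simple, $\beta$ is not a sum of two inversions. On the other hand, $\alpha$ and $-t_\beta\alpha=\alpha+2\kappa$ are inversions, so $\beta$ is not deletable, by Lemma 3.1.
\end{proof}

\section{Application to Schubert varieties}

From now on, $W$ is the Weyl group of a simply connected semisimple complex algebraic group $G$ of simply laced type, with Borel subgroup $B$. The Schubert variety $X_w\subseteq G/B$ is the closure of the cell $BwB/B$. It is a normal variety, and the cell is an affine space of dimension $\ell(w)$.

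We recall some facts about Bott--Samelson resolutions; see \cite{D}, \cite[Chapters 2 and 3]{BK} and \cite{AS}. Let $P_i\supset B$ be the minimal parabolic subgroup associated to $i\in I$. For a reduced expression $\bi=i_1\cdots i_n$ for $w$, the variety
\[
Z=Z(\bi)=P_{i_1}\times^B\cdots\times^B P_{i_n}/B
\]
is smooth and projective. Multiplication gives a map $\pi:Z\to X_w$, which is an isomorphism over the cell. The complement of the cell in $Z$ is a simple normal crossings divisor $\partial Z=\sum_{\beta\in\Phi(w)}Z_\beta$, where $Z_\beta$ is obtained by omitting the letter attached to $\beta$. The divisor $Z_\beta$ is $\pi$-exceptional if and only if $\beta$ is not deletable. The divisors $D_\gamma=\pi(Z_\gamma)=X_{wt_\gamma}$, for deletable $\gamma$, are the components of the complement of the cell in $X_w$.

For each weight $\lambda$, the corresponding line bundle on $X_w$ is represented by a unique Cartier divisor $H_\lambda$ supported away from the cell. Extending by linearity, we obtain a $\Q$-Cartier divisor $H_\lambda$ for every rational $\lambda\in V$, and
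\begin{equation}\tag{4}
\pi^*H_\lambda=\sum_{\beta\in\Phi(w)}(\lambda,\beta)Z_\beta,\qquad H_\lambda=\sum_{\gamma\text{ deletable}}(\lambda,\gamma)D_\gamma.
\end{equation}
We compute all canonical divisors using a nowhere vanishing top form on the cell. Then
\begin{equation}\tag{5}
K_Z=-\partial Z-\pi^*H_\rho.
\end{equation}

Our terminology for singularities is that of \cite{KM}. A \emph{divisor over} a normal variety $X$ is a prime divisor $F$ on a normal variety $Y$ with a proper birational morphism $g:Y\to X$; we identify $F$ with its valuation $\ord_F$. It is \emph{exceptional} if $g(F)$ is not a divisor. If $K_X+\Delta$ is $\Q$-Cartier, the \emph{discrepancy} of $F$ is
\[
d(F,X,\Delta)=\ord_F\bigl(K_Y-g^*(K_X+\Delta)\bigr),
\]
and we omit $\Delta$ when it is zero. The pair $(X,\Delta)$ is \emph{terminal} if all exceptional divisors have positive discrepancy. If $X$ is smooth, then $d(F,X)\ge1$ for every exceptional $F$. A \emph{small modification} of $X$ is a proper birational morphism $X'\to X$, with $X'$ normal, that contracts no divisor.

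\begin{definition}
A quasi-projective variety $X$ is \emph{of simply laced Schubert type} if it is covered by open sets $U$ such that, for some $k$, the product $U\times\mathbb A^k$ is isomorphic to an open subset of a variety $X_w$ as above. The group $G$ may depend on $U$.
\end{definition}

Every Richardson variety $R=X_w\cap X^v$ in $G/B$ is of this type, where $X^v$ denotes an opposite Schubert variety. Indeed, $G/B$ is covered by the translates $U$ of the open cell under $W$, and the product decomposition of Knutson--Woo--Yong \cite{KWY} gives
\[
(R\cap U)\times U\cong(X_w\cap U)\times(X^v\cap U).
\]
The right side is isomorphic to an open subset of a Schubert variety for $G\times G$. Schubert and Richardson varieties in a partial flag variety $G/P$ are also of this type, since $G/B\to G/P$ is Zariski locally trivial and its fibre contains an open affine space.

\begin{theorem}
Let $X$ be of simply laced Schubert type.
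\begin{enumerate}
\item[(i)] If $f:X'\to X$ is a small modification and $K_{X'}$ is $\Q$-Cartier, then $d(F,X')\ge1$ for every exceptional divisor $F$ over $X'$. In particular, $X'$ is terminal.
\item[(ii)] Such a modification exists.
\item[(iii)] For every $\varepsilon>0$, there is an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier and $d(F,X,\Delta)\ge1-\varepsilon$ for every exceptional $F$. In particular, $(X,\Delta)$ is terminal for a suitable $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertion in (i) is local on $X$, and discrepancies are unchanged on taking a product with an affine space. We may thus assume that $X$ is open in $X_w$, and we restrict everything to $X$. Since $f$ is small, $F$ is exceptional over $X$.

Let $D'$ be the sum of the strict transforms of the $D_\gamma$. The varieties $X$ and $X'$ have the same prime divisors, so (5) gives $K_{X'}=-D'-f^*H_\rho$. In particular, $D'$ is $\Q$-Cartier. Comparing this formula with (5), we find that
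\begin{equation}\tag{6}
d(F,X')+1=A+\ord_F(D'),\quad\text{where}\quad A=d(F,Z)+1-\ord_F(\partial Z).
\end{equation}
Since $\partial Z$ has simple normal crossings, $A\ge0$ \cite[Corollary 2.31]{KM}. We must show that the right side of (6) is at least $2$.

Put $m_\beta=\ord_F(Z_\beta)$ and $\nu=\sum_\beta m_\beta\beta$. The $m_\beta$ are nonnegative integers, and $\ord_F(H_\lambda)=(\lambda,\nu)$ by (4). If $\lambda$ is rational and $(\lambda,\gamma)\le1$ for every deletable $\gamma$, then $D'-f^*H_\lambda$ is effective and $\Q$-Cartier, so that
\begin{equation}\tag{7}
\ord_F(D')\ge(\lambda,\nu).
\end{equation}
We distinguish three cases.

\medskip\noindent
\textbf{Case 1:} $\nu=0$.

Here all the $m_\beta$ vanish, so the centre of $F$ on $Z$ meets the cell. As $\pi$ is an isomorphism there, $F$ is exceptional over the smooth variety $Z$. Hence $A\ge2$.

\medskip\noindent
\textbf{Case 2:} $\nu$ is a deletable inversion.

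We claim that $\nu$ is not a sum of two or more inversions. If it were, then one summand $\delta$ would satisfy $(\nu,\delta)=1$. The root $\nu-\delta$ would be a sum of inversions, hence an inversion, and this contradicts Lemma 3.1. Therefore $m_\nu=1$ and the other $m_\beta$ are zero. Now $F\ne Z_\nu$, because $Z_\nu$ is not exceptional over $X$. It follows that $F$ is exceptional over $Z$, and so $A\ge1$. Taking $\lambda=\nu/2$ in (7) gives $\ord_F(D')\ge1$.

\medskip\noindent
\textbf{Case 3:} $\nu$ is nonzero and is not a deletable inversion.

The root lattice is even, so $(\nu,\nu)=2n$ for some positive integer $n$. Let $\gamma$ be deletable. By the Cauchy--Schwarz inequality, the integer $(\nu,\gamma)$ is at most $2\sqrt n$. If $n\ge2$, this implies that $(\nu,\gamma)\le n$. The same conclusion holds if $n=1$, since $\nu\ne\gamma$. We may therefore take $\lambda=\nu/n$ in (7), obtaining $\ord_F(D')\ge2$.

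\medskip
This completes the proof of (i).

For (ii), recall that $X_w$ is Kawamata log terminal for some boundary \cite{AS}. On such a variety, the sheaf of algebras $\bigoplus_{m\ge0}\mathcal O(mE)$ is finitely generated for every Weil divisor $E$; this is a consequence of \cite{BCHM} (see \cite{K}). Finite generation is a local property and descends from $U\times\mathbb A^k$ to $U$. Hence $\bigoplus_{m\ge0}\mathcal O_X(-mK_X)$ is finitely generated. Its relative Proj is a small modification $f:X'\to X$ on which $-K_{X'}$ is $\Q$-Cartier and $f$-ample \cite[Lemma 6.2]{KM}.

For (iii), keep this $X'$, and choose a Cartier divisor $H$ on $X$ such that $f^*H-K_{X'}$ is ample. Let $g:Y\to X'$ be a resolution. For large and sufficiently divisible $m$, Bertini's theorem provides an effective divisor $L\sim m(f^*H-K_{X'})$ such that $g^*L$ is smooth and has no $g$-exceptional component. Put $\Delta=f_*L/m$. Then $K_X+\Delta$ is $\Q$-linearly equivalent to $H$, and its pullback to $X'$ is $K_{X'}+L/m$. Thus
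\[
d(F,X,\Delta)=d(F,X')-\ord_F(L)/m.
\]
If the exceptional divisor $F$ lies on $Y$, this is at least $1$, by (i). Otherwise, let $d=d(F,Y)\ge1$. We have $d(F,X')\ge d$, since $K_Y-g^*K_{X'}$ is effective by (i). We also have $\ord_F(L)\le d+1$, since $g^*L$ is smooth. Hence $d(F,X,\Delta)\ge d-(d+1)/m\ge1-2/m$, and (iii) follows.
\end{proof}

\begin{corollary}
Let $X$ be of simply laced Schubert type, and let $g:Y\to X$ be a projective birational morphism with $Y$ normal. If $K_Y$ is $\Q$-Cartier and $g$-nef, then $g$ is small. In particular, no relative minimal model of $X$, and no projective crepant resolution of $X$, has an exceptional divisor.
\end{corollary}

\begin{proof}
Take $X'$ as in Theorem 4.2(ii), and let $p:\widehat Y\to X'$ and $q:\widehat Y\to Y$ be a common resolution. In the divisor $E=p^*K_{X'}-q^*K_Y$, the coefficient of $F$ is $d(F,Y)-d(F,X')$. Every prime divisor of $X'$ appears on $Y$, so $p_*E=0$. Moreover, $-E$ is $p$-nef. By the negativity lemma \cite[Lemma 3.39]{KM}, $E$ is effective. A $g$-exceptional prime divisor on $Y$ would have coefficient at most $-1$ in $E$, by Theorem 4.2(i), so none exists.
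\end{proof}

\begin{remark}
Theorem 4.2 is false without the simply laced hypothesis, since a quadric cone of dimension two is a Schubert variety of type $B_2$. However, if $G$ is of type $B$, $C$ or $F_4$, then the same argument shows that $d(F,X')\ge0$, so that $X'$ is canonical. To see this, replace roots by coroots in (4) and in the definition of $\nu$, and give the short coroots squared length $2$. If $(\nu,\nu)=2n>0$, then $(\nu,\gamma^\vee)\le\lfloor\sqrt{8n}\rfloor\le2n$ for every coroot $\gamma^\vee$. Now (7) applies with $\lambda=\nu/2n$, and gives $\ord_F(D')\ge1$.
\end{remark}

We now use Theorem 3.2 to describe the exceptional divisors of Bott--Samelson resolutions. Suppose that $\bi$ has a factor $iji$, and let $P_{ij}$ be the parabolic subgroup generated by $P_i$ and $P_j$. Replacing $P_i\times^BP_j\times^BP_i$ by $P_{ij}$ in the definition of $Z(\bi)$, we obtain another smooth projective variety $Y$, with birational morphisms $Z(\bi)\to Y\to X_w$.

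The map $Z(iji)\to P_{ij}/B$ is the blow-up of the curve $P_i/B$ in the flag variety of $\mathrm{SL}_3$. Its exceptional divisor corresponds to the middle letter, and the outer letters correspond to the two Schubert divisors. It follows that $Z(\bi)\to Y$ is the blow-up of a smooth subvariety of codimension two, and that its exceptional divisor is $Z_\beta$, where $\beta$ is attached to the middle letter.

\begin{theorem}
Let $\bi$ be any reduced expression for any $w\in W$, and let $F$ be an exceptional divisor of $Z(\bi)\to X_w$. Then there is a projective resolution $Y\to X_w$ such that $F$ is obtained by blowing up a smooth subvariety of codimension two in $Y$. Consequently, no exceptional divisor over $X_w$ appears on every resolution.
\end{theorem}

\begin{proof}
We have $F=Z_\beta$ for some inversion $\beta$ that is not deletable. We first examine the effect of a braid move on this valuation. A commutation induces an isomorphism of Bott--Samelson varieties over $X_w$, and the isomorphism respects the labelling of the boundary divisors by roots. Two expressions related by a long braid move give rise to the same variety $Y$. Each root other than the middle one labels the same prime divisor of $Y$ for both expressions; for the outer roots, this is because deleting the first letter of $iji$ or the last letter of $jij$ leaves $ji$. Thus a braid move preserves the valuation $Z_\beta$, unless it is a long move whose middle letter is attached to $\beta$.

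By Theorem 3.2, some sequence of braid moves leads from $\bi$ to an expression $\bi'$ in which $\beta$ is attached to the middle letter of a factor $iji$. Choose a shortest such sequence. None of its moves has $\beta$ in the middle, so $F$ is the divisor $Z_\beta$ of $Z(\bi')$. The variety $Y$ associated to that factor has the required property.

For the last assertion, an exceptional divisor over $X_w$ either does not appear on $Z(\bi)$, or else is contracted on the resolution $Y$ just constructed.
\end{proof}

For a freely braided element, all these contractions can be performed at once.

\begin{corollary}
If $w$ is freely braided, then $X_w$ has a projective resolution with no exceptional divisor. A point of $X_w$ is smooth if and only if it is $\Q$-factorial.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.1.3]{GL2}, the element $w$ has a reduced expression $\bi$ containing $N(w)$ disjoint factors of the form $iji$. These account for all the contractible triples. Replace each of them by the corresponding $P_{ij}$, to obtain a resolution $g:Y\to X_w$. The map $Z(\bi)\to Y$ contracts the divisors labelled by the middle letters. The remaining letters are deletable, by Theorem 3.2, so $g$ is small.

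Suppose that $X_w$ is $\Q$-factorial at $x$, and let $L$ be an ample divisor on $Y$. Near $x$, the divisor $g_*L$ is $\Q$-Cartier and pulls back to $L$. The fibre over $x$ is therefore finite, and $g$ is an isomorphism near $x$, by Zariski's main theorem. The converse is clear.
\end{proof}

\begin{remark}
Green and Losonczy call a freely braided element \emph{content maximal} if $\ell(w)-N(w)=\#\supp(w)$, where $\supp(w)$ is the set of letters occurring in a reduced expression. They prove that this is equivalent to smoothness of $X_w$ \cite[Theorem 3.2]{GL3}. Corollary 4.6 is a local version of their result. Indeed, there are $\ell(w)-N(w)$ deletable inversions, and by Lemma 3.1 they span the same space as $\Phi(w)$. Content maximality thus says that they are linearly independent. By (4), each $D_\gamma$ is then $\Q$-Cartier, and these divisors generate the class group of $X_w$.
\end{remark}

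\end{document}
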